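\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}
\theoremstyle{remark}
\newtheorem*{re}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbf N}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Decoupling via biorthogonality]{Decoupling via Biorthogonality along the Parabolic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kemp proved a mixed $\ell^2$ and $\ell^p$ decoupling inequality for compact $C^5$ surfaces in $\R^3$ that have no planar points and whose lines of curvature are curved. We give a short proof, valid for every compact $C^4$ surface whose Gaussian curvature vanishes only to first order. Two applications of the C\'ordoba--Fefferman $L^4$ argument reduce the inequality directly to the theorem of Bourgain and Demeter. The reduction uses no approximating surfaces and no induction on scales.
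\end{abstract}
\maketitle

\section{Background}

Consider a compact surface $\M\subset\R^3$ with unit normal $\N$ and Gaussian curvature $K$. Write
$$\M^\pm=\{\pm K>0\},\qquad \Ac_k=\{2^{-k-5}\le |K|\le 2^{-k}\}.$$
For a \emph{cap} $\tau\subset\M$ and a set $S\subset\R^3$, put
$$\Nc_\delta(\tau)=\{y+s\N(y): y\in\tau,\ |s|\le\delta\},\qquad \widehat{P_Sf}=1_S\hat f.$$
It is always understood that $0<\delta\le1$ and that $\Nc_{2\delta}(\M)$ is a tubular neighborhood. A cap is \emph{flat} if it stays within distance $\delta$ of a tangent plane. It is \emph{rectangular} if it projects orthogonally onto a rectangle in the tangent plane at one of its points, and its \emph{dimensions} are then those of the rectangle. The concentric dilate of a set $\omega$ by a factor $A$ is written $A\omega$.

The only decoupling result that we quote is the theorem of Bourgain and Demeter \cite{BD1,BD2} for nonvanishing curvature.

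\begin{te}\label{BD}
Suppose that $\|\phi\|_{C^3}\le A$ and $|\det\nabla^2\phi|\ge A^{-1}$ on $[-1,1]^2$. Divide $[-\frac12,\frac12]^2$ into $n^2$ equal squares $\omega$, and let $f_\omega$ be Fourier supported in $\{(\xi,\xi_3):\xi\in2\omega,\ |\xi_3-\phi(\xi)|\le An^{-2}\}$. Then for each $\epsilon>0$
$$\Big\|\sum_\omega f_\omega\Big\|_4\le C_{A,\epsilon}\,n^\epsilon\,(n^2)^{\frac12-\frac1r}\Big(\sum_\omega\|f_\omega\|_4^r\Big)^{1/r}$$
holds with $r=4$. If $\det\nabla^2\phi>0$, it holds with $r=2$.
\end{te}

In the usual statement, the right side involves the Fourier projections of $\sum f_\omega$ onto the columns $T\times\R$ over a grid of squares $T$ of side $\sim1/n$. Our form follows because these projections are uniformly bounded on $L^4$, each $T$ meets $O(1)$ of the $2\omega$, and vice versa. For the dependence of the constant on $\phi$, see \cite[Section 1]{BDK}.

When $K$ has zeros, the standard strategy is that of Bourgain, Demeter and Kemp \cite{BDK}, who treated analytic surfaces of revolution. Each region $\Ac_k$ is decoupled into pieces which, after an affine rescaling, are covered by Theorem \ref{BD}. The difficulty is to reach these pieces. Kemp \cite{K} reached them for $C^5$ surfaces without planar points whose lines of curvature are curved. He approximates $\M$ by a quartic model, the model by other quartic and cubic surfaces, and these by cylinders, through several nested iterations in the style of Pramanik and Seeger \cite{PS}.

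Li and Yang \cite{LY1} later proved decoupling for all smooth surfaces in $\R^3$, with caps that overlap $O(\delta^{-\epsilon})$ times, and noted that their method also gives mixed inequalities of Kemp's type. They combine uniform decoupling for sublevel sets of polynomials, a structure theorem for polynomials with small Hessian determinant, and induction on scales. That scheme is put in abstract form in \cite{LY2}, and it is also used by Guth, Maldague and Oh \cite{GMO}. These results allow far worse degeneracies than ours. Our aim is to show that for Kemp's surfaces the right pieces can be reached by Plancherel's theorem and calculus.

\section{The main result}

\begin{te}\label{main}
Let $\M\subset\R^3$ be a compact $C^4$ surface on which
\begin{equation}\label{hyp}
|K|+|dK|\ge\kappa>0.
\end{equation}
For each $\delta$ there is a cover $\Pc_\delta(\M)$ of $\M$ with the following properties.
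\begin{enumerate}
\item[(i)] Its members are flat rectangular caps of dimensions at most $\delta^{1/4}\times\delta^{1/2}$, and each point lies in $O(1)$ of them.
\item[(ii)] It consists of a family $\Pc^+$ of caps contained in $\M^+\cup\{|K|\le\delta^{1/2}\}$ and, for $2^{-k}>\delta^{1/2}$, families $\Pc_k^-$ of caps contained in $\M^-\cap\Ac_k$.
\item[(iii)] If $2\le p\le4$, $\epsilon>0$ and $f$ is Fourier supported in $\Nc_\delta(\M)$, then
\begin{align*}
\|f\|_p\le C_\epsilon\delta^{-\epsilon}\bigg[&\Big(\sum_{\tau\in\Pc^+}\|P_{\Nc_\delta(\tau)}f\|_p^2\Big)^{1/2}\\
&+\sum_k|\Pc_k^-|^{\frac12-\frac1p}\Big(\sum_{\tau\in\Pc_k^-}\|P_{\Nc_\delta(\tau)}f\|_p^p\Big)^{1/p}\bigg].
\end{align*}
\end{enumerate}
If $\M$ is $C^5$, the constants depend on $\M$ only through $\kappa$ and its $C^5$ norm.
\end{te}

Here the $C^5$ norm stands for the usual data: the diameter of $\M$, the size of the neighborhoods in which $\M$ is a graph over its tangent planes, and the $C^5$ norms of these graphs.

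A compact surface without planar points whose lines of curvature have nonzero curvature satisfies \eqref{hyp}, by Lemma \ref{lines} in the Appendix. Thus Theorem \ref{main} contains Kemp's theorem \cite[Theorem 2.1]{K}. The statement there does not list a lower bound like $\kappa$, but its proof uses one, and Section \ref{kappa} shows that one is needed. As in \cite{K}, every point of $\M$ is an interior point. Since the proof is local, it also applies to a compact piece of a larger surface, with the caps taken in the larger surface.

The proof studies parallelograms whose vertices lie within $O(\delta)$ of the part of $\M$ where $|K|\lesssim\sigma$, for $\sigma\gtrsim\delta^{1/2}$. Locally, every such parallelogram has a side of length $O(\sigma^{1/2})$ (Lemma \ref{coarse}). If both sides are that short, then one of them fits in a smaller rectangle (Lemma \ref{fine}). Each of these facts gives an $\ell^2(L^4)$ decoupling with constant $O(1)$. Over the smaller rectangles, $\M$ is either flat or a rescaled copy of a surface covered by Theorem \ref{BD}.

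These two lemmas are the new part of the argument, and they replace all the iterations of \cite{K}. The passage from parallelograms to $L^4$ estimates is due to Fefferman \cite{F} and C\'ordoba \cite{C}; see \cite{BIS} for its use on degenerate plane curves. The dyadic decomposition and the final rescaling come from \cite{BDK}. The two intermediate scales are those found by Kemp \cite[Proposition 6.1 and Lemma 5.1]{K}, who also postpones the $\ell^p$ decoupling to the last step. Condition \eqref{hyp} occurs in work on Fourier decay, for instance \cite{ES}.

\section{Geometric preliminaries}

Implicit constants may depend on $\M$. We shall choose three small constants $\eta$, $c$, $\delta_0$, in this order. Implicit constants may depend on each of them only after it has been fixed. Subscripts on $\psi$, $\phi$, $h$ and $J$ denote partial derivatives.

\subsection{Graph parametrization}\label{chart}
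Given $o\in\M$, take orthonormal coordinates $(\xi,\xi_3)\in\R^2\times\R$ with origin $o$ and with $T_o\M$ horizontal. For small $\varrho\le\eta$, the set $\M\cap B(o,\varrho)$ lies in a piece of $\M$ that is the graph of a function $\psi$ on $\D=\{|\xi|\le\varrho\}$. We call this a \emph{chart}. Put
$$J=\psi_{11}\psi_{22}-\psi_{12}^2=(1+|\nabla\psi|^2)^2K.$$
We take $\varrho$ so small that
\begin{equation}\label{osc}
\text{$\nabla^j\psi$ $(j\le4)$ and $\nabla^jJ$ $(j\le 2)$ oscillate by $O(\eta)$ on $\D$.}
\end{equation}
If $\M$ is $C^5$, then $\varrho=\eta$ will do. Since $\nabla\psi=O(\eta)$, the functions $J$ and $K$ have the same sign, and $|J|/2\le|K|\le|J|$. By \eqref{hyp},
\begin{equation}\label{reg}
|J|+|\nabla J|\gtrsim1\quad\text{on }\D.
\end{equation}
None of this is affected by rotating the $\xi$ plane.

\subsection{Second differences}
A \emph{parallelogram with sides $u,v$} has vertices $z$, $z+u$, $z+v$, $z+u+v$, and it may be degenerate. For a parallelogram in $\D$ and a function $h$, set
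\begin{align*}
\Delta h&=h(z)-h(z+u)-h(z+v)+h(z+u+v),\\
\av h&=\int_0^1\!\!\int_0^1h(z+su+s'v)\,ds\,ds'.
\end{align*}
The fundamental theorem of calculus gives, for $h\in C^2$,
\begin{equation}\label{diff}
\Delta h=\av{h_{11}}u_1v_1+\av{h_{12}}(u_1v_2+u_2v_1)+\av{h_{22}}u_2v_2.
\end{equation}

\section{Tools for decoupling}

\subsection{Biorthogonality}
We use the argument of \cite{F,C} in the following form.

\begin{lem}\label{CF}
Let $R\subset\R^2$ be a rectangle centered at $0$, and let $R_j$ be finitely many translates of $R$ with disjoint interiors. Suppose that every parallelogram with vertices in $S\subset\R^3$ has a side in $AR\times\R$. If $F_j$ has compact Fourier support in $S\cap(3R_j\times\R)$, then
$$\Big\|\sum_jF_j\Big\|_4\lesssim_A\Big(\sum_j\|F_j\|_4^2\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Write $i\approx k$ if the centers of $R_i$ and $R_k$ differ by an element of $(A+6)R$. Each index is related to $O_A(1)$ others. Expand
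$$\Big\|\sum_jF_j\Big\|_4^4=\sum_{i,j,k,l}\int F_iF_j\overline{F_kF_l}.$$
By Plancherel's theorem, a term vanishes unless $y_i+y_j=y_k+y_l$ for some points of the four Fourier supports. These points form a parallelogram with sides $y_k-y_i=y_j-y_l$ and $y_l-y_i=y_j-y_k$. Hence either $i\approx k$ and $j\approx l$, or $i\approx l$ and $j\approx k$. By H\"older's inequality the sum is at most
\[2\Big(\sum_{i\approx k}\|F_i\|_4\|F_k\|_4\Big)^2\lesssim_A\Big(\sum_j\|F_j\|_4^2\Big)^2.\qedhere\]
\end{proof}

\subsection{Smooth cutoffs}\label{cut}
Fix a smooth function supported in $[-1,1]^2$ whose integer translates sum to $1$. By an affine change of variables, it provides each grid of congruent rectangles $R$ with a partition of unity $\{\chi_R\}$, where $\chi_R$ is supported in $2R$.

If a function $m$ on $\R^3$ has $C^2$ norm $O(1)$ and support of diameter $O(1)$, then $\|\check m\|_1\lesssim\|(1+|x|^2)\check m\|_2\lesssim1$. The norm $\|\check m\|_1$ does not change when $m$ is composed with an invertible affine map.

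\section{The role of parallelograms}

Throughout this section we work in one chart.

\begin{lem}\label{coarse}
The following holds if $\eta$ is small enough. Let $\sigma>0$, and let $P\subset\D$ be a parallelogram with $|J|\le\sigma$ at its vertices and $|\Delta\psi|\le\sigma^2$. Then $P$ has a side of length at most $(\sigma/\eta)^{1/2}$.
\end{lem}

\begin{proof}
Suppose instead that $|u|\ge|v|$ and $\sigma<\eta|v|^2$. Rotate so that $u=(L,0)$, where $0<L\le2\eta$. The diameter of $P$ is at most $2L$.

We first show that $P$ is thin. By the mean value theorem along $u$,
\begin{equation}\label{c1}
|J_1|\le2\sigma/L\le2\eta L\quad\text{at some point of }P.
\end{equation}
So $J$ and $J_1$ are $O(L)$ on $P$, and \eqref{reg} gives $|J_2|\gtrsim1$ on $P$. The mean value theorem along $v$ now gives
\begin{equation}\label{c2}
|v_2|\lesssim\sigma+|v|\sup_P|J_1|\le|v|\big(\eta L+\sup_P|J_1|\big).
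\end{equation}
In particular $|v_2|\lesssim L|v|\le L^2$ and $|v_1|\sim|v|$.

Next we gain a factor of $\eta$. Let $h$ be $J$ or $\psi$. In both cases $|\Delta h|\le4\sigma\lesssim\eta L|v_1|$, while \eqref{diff} reads $\Delta h=Lv_1(\av{h_{11}}+O(L))$. Hence $\av{h_{11}}=O(\eta)$, and by \eqref{osc}
$$J_{11}=O(\eta),\qquad\psi_{11}=O(\eta)\qquad\text{on }P.$$
As $P$ has height $O(L^2)$, the first bound and \eqref{c1} give $J_1=O(\eta L)$ on $P$. Returning to \eqref{c2}, and then integrating $\nabla J$ from a vertex, we get
\begin{equation}\label{c3}
v_2/v_1=O(\eta L),\qquad J=O(\eta L^2)\quad\text{on }P.
\end{equation}
The second bound gives $\psi_{12}^2=\psi_{11}\psi_{22}-J=O(\eta)$, so that
$$J_2=\psi_{112}\psi_{22}+\psi_{11}\psi_{222}-2\psi_{12}\psi_{122}=\psi_{112}\psi_{22}+O(\eta^{1/2}).$$
Therefore $|\psi_{112}|\sim|\psi_{22}|\sim1$ on $P$. Thus $\psi_{12}$ varies at a rate $\sim1$ along each horizontal segment $s\mapsto z+su+s'v$, and it follows that $\av{\psi_{12}^2}\gtrsim L^2$.

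Finally, insert $\psi_{11}=(\psi_{12}^2+J)/\psi_{22}$ into \eqref{diff} and use \eqref{c3}:
$$\frac{\Delta\psi}{Lv_1}=\Big\langle\frac{\psi_{12}^2+J}{\psi_{22}}+\frac{v_2}{v_1}\psi_{12}\Big\rangle=\Big\langle\frac{\psi_{12}^2}{\psi_{22}}\Big\rangle+O(\eta)\big(L^2+\av{\psi_{12}^2}\big).$$
Since $\psi_{22}$ has one sign on $P$, the first term dominates. We obtain $|\Delta\psi|\gtrsim L^3|v|\ge|v|^4>\sigma^2/\eta^2$, which is a contradiction for small $\eta$.
\end{proof}

We now look inside a ball of radius $\sim\sigma^{1/2}$. Let $\delta^{1/2}/2<\sigma\lesssim1$, and let $q\in\D$ satisfy $|J(q)|\le\sigma$. Rotate the $\xi$ plane so that $\nabla^2\psi(q)$ is diagonal, with $|\psi_{11}(q)|\le|\psi_{22}(q)|$. We call these the \emph{axes at $q$}. Define
\begin{equation}\label{par}
t=|J_1(q)|+\sigma^{1/2},\qquad a=\frac\sigma t,\qquad n=\Big\lceil\frac{\sigma^{1/2}a}{\delta^{1/2}}\Big\rceil,\qquad b=n\delta^{1/2}.
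\end{equation}
Directly from these definitions,
\begin{equation}\label{size}
\sigma\lesssim a\le\sigma^{1/2},\qquad\sigma^{1/2}a\le b\le3\sigma,\qquad b\le2\sigma^{1/2}a\ \text{ if }n\ge2.
\end{equation}

Let $U=\D\cap B(q,5\sigma^{1/2})$. Since $|J|+|\nabla J|\lesssim|\nabla^2\psi|$, \eqref{reg} gives $|\psi_{22}(q)|\gtrsim1$. By \eqref{osc} and the mean value theorem, for small $\eta$,
\begin{equation}\label{d1}
|\psi_{22}|\sim1,\qquad|\psi_{12}|\lesssim\sigma^{1/2},\qquad|J_1|\lesssim t\qquad\text{on }U.
\end{equation}
We now fix $\eta$. The identities $\psi_{11}\psi_{22}=J+\psi_{12}^2$ and $\psi_{111}\psi_{22}=J_1+2\psi_{12}\psi_{112}-\psi_{11}\psi_{122}$ show that
\begin{equation}\label{d2}
|\psi_{11}|\lesssim\sigma,\qquad|\psi_{111}|\lesssim t\qquad\text{at points of $U$ where }|J|\lesssim\sigma.
\end{equation}

\begin{lem}\label{fine}
Let $P\subset U$ be a parallelogram with $|J|\le\sigma$ at its vertices and $|\Delta\psi|\lesssim\delta$. Then $P$ has a side $w$ with $|w_1|\lesssim a$ and $|w_2|\lesssim b$.
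\end{lem}

\begin{proof}
On $U$, the function $J$ is within $O(\sigma)$ of its linearization at $q$. So $|J|\lesssim\sigma$ on all of $P$, and each side $w\in\{u,v\}$ satisfies $|J_1(q)w_1+J_2(q)w_2|\lesssim\sigma$. Since also $|w|\lesssim\sigma^{1/2}$, this gives
\begin{equation}\label{f1}
t|w_1|\lesssim\sigma+|w_2|
\end{equation}
and, by \eqref{reg},
\begin{equation}\label{f2}
|w_2|\lesssim\big(|J(q)|+|J_1(q)|+|J_2(q)|\big)|w_2|\lesssim t\sigma^{1/2}.
\end{equation}
Put $d=\min(|u_2|,|v_2|)$. By \eqref{f1} and $b\le3\sigma$, it suffices to show that $d\lesssim b$. We may assume $d>0$.

Let $\mu=\sigma^{1/2}/t$ and $\theta=\mu+b/d$. As $\mu\sigma=\sigma^{1/2}a\le b$, \eqref{f1} implies $\sigma^{1/2}|w_1|\lesssim\theta|w_2|$ for both sides. Also $\delta\le b^2\le\theta^2|u_2v_2|$. Since $\psi_{22}$ has one sign on $U$, \eqref{diff}, \eqref{d1} and \eqref{d2} yield
$$|u_2v_2|\lesssim\delta+\sigma^{1/2}\big(|u_1v_2|+|u_2v_1|\big)+\sigma|u_1v_1|\lesssim(\theta+\theta^2)|u_2v_2|.$$
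Hence $\theta\gtrsim1$, so $d\lesssim b$ or $\mu\gtrsim1$. In the second case \eqref{f2} gives $d\lesssim t\sigma^{1/2}=\mu^{-2}\sigma^{1/2}a\lesssim b$ as well.
\end{proof}

\section{Decoupling for one level of curvature}\label{level}

We stay in one chart. Fix a smooth function $\chi$ supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$. Let $\sigma_0$ be the power of $2$ with $\delta^{1/2}/2<\sigma_0\le\delta^{1/2}$. The functions
\begin{align*}
\beta(s)&=\chi(s/\sigma),&&\sigma=\sigma_0,\\
\beta(s)&=1_{\{\pm s>0\}}\big(\chi(s/\sigma)-\chi(2s/\sigma)\big),&&\sigma=2\sigma_0,4\sigma_0,\dots
\end{align*}
sum to $1$. We call them the \emph{central}, \emph{positive} and \emph{negative levels}. Fix one of them and let
$$E=\{\xi\in\tfrac12\D:\beta(J(\xi))\ne0\}.$$
On $E$ we have $|J|\le\sigma/2$, and $\pm J\ge\sigma/8$ unless the level is central. We discard the levels with $E$ empty. There remain $O(\log(2/\delta))$ levels, all with $\sigma\lesssim1$.

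Let $0<c\le1/100$. We subdivide three times.
\begin{enumerate}
\item Take a grid of squares $B$ of side $\sigma^{1/2}$. Keep $B$ if $2B$ meets $E$, and choose $q\in2B\cap E$. This determines axes and numbers $t,a,n,b$ by \eqref{par}.
\item For each such $B$, take a grid of $ca\times cb$ rectangles $Q$ in the axes at $q$. Keep $Q$ if $2Q$ meets $2B\cap E$.
\item Cut each such $Q$ into $n^2$ rectangles $\omega$ of dimensions $(ca/n)\times c\delta^{1/2}$, and keep all of them.
\end{enumerate}
Let $\Omega$ be the family of all these $\omega$, each labeled by its $Q$ and $B$. Considering $n=1$ and $n\ge2$ separately in \eqref{size}, we find
\begin{equation}\label{len}
\delta^{1/2}\lesssim a/n\le(\delta/\sigma)^{1/2}\le2\delta^{1/4}.
\end{equation}

\begin{lem}\label{rect}
If $c$ is small enough, then the following hold for $\omega\in\Omega$.
\begin{enumerate}
\item[(a)] $20\omega\subset20Q\subset3B\cap\D\subset U$, and the rectangles $20\omega$ have bounded overlap.
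\item[(b)] On $20Q$ we have $|J|\le\sigma$, and $\pm J\ge\sigma/16$ unless the level is central.
\item[(c)] $|\psi-\ell_\omega|\le\delta$ on $20\omega$, where $\ell_\omega$ is the linearization of $\psi$ at the center of $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The rectangle $20Q$ meets $2B\cap\frac12\D$ and has diameter $O(c\sigma^{1/2})$, which gives the inclusions. Each point lies in $O(1)$ of the squares $3B$, and the $\omega$ that come from one $B$ belong to one grid. This proves (a). By \eqref{d1}, $J$ varies by $O(cta+cb)=O(c\sigma)$ on $20Q$. As $20Q$ meets $E$, (b) follows. Finally, by Taylor's theorem, \eqref{d1}, \eqref{d2} and \eqref{len},
\[|\psi-\ell_\omega|\lesssim c^2\big(\sigma^{1/2}a/n+\delta^{1/2}\big)^2\le4c^2\delta\quad\text{on }20\omega.\qedhere\]
\end{proof}

We now fix $c$.

\begin{pr}\label{L4}
For $\omega\in\Omega$, let $f_\omega$ be Fourier supported in
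$$\Theta_\omega=\{(\xi,\xi_3):\xi\in2\omega,\ |\xi_3-\psi(\xi)|\le7\delta\}.$$
Let $r=4$ if the level is negative and $r=2$ otherwise. Then
$$\Big\|\sum_{\omega\in\Omega}f_\omega\Big\|_4\lesssim_\epsilon\delta^{-\epsilon}|\Omega|^{\frac12-\frac1r}\Big(\sum_{\omega\in\Omega}\|f_\omega\|_4^r\Big)^{1/r}.$$
\end{pr}

\begin{proof}
Write $F_B$ and $F_Q$ for the sums of the $f_\omega$ that come from $B$ and from $Q$. A parallelogram with vertices in $\bigcup\Theta_\omega$ projects to a parallelogram in $\D$ with $|J|\le\sigma$ at its vertices and $|\Delta\psi|\le28\delta\le(11\sigma)^2$. By Lemma \ref{coarse}, with $11\sigma$ in place of $\sigma$, the projection has a side of length $O(\sigma^{1/2})$. If the four vertices come from the same $B$, then Lemma \ref{fine} applies to the projection. So we may use Lemma \ref{CF} first for the squares $B$, and then, for each $B$, for its rectangles $Q$:
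\begin{equation}\label{two}
\Big\|\sum_\omega f_\omega\Big\|_4^2\lesssim\sum_B\|F_B\|_4^2\lesssim\sum_Q\|F_Q\|_4^2.
\end{equation}
We claim that for each $Q$, with its value $n=n_Q$,
\begin{equation}\label{one}
\|F_Q\|_4\lesssim_\epsilon\delta^{-\epsilon}(n_Q^2)^{\frac12-\frac1r}\Big(\sum_{\omega\text{ from }Q}\|f_\omega\|_4^r\Big)^{1/r}.
\end{equation}
The proposition follows by inserting \eqref{one} into \eqref{two}. When $r=4$ we also use the Cauchy--Schwarz inequality and $\sum_Qn_Q^2=|\Omega|$.

The claim is trivial if $n=1$. This covers the central level, where $\sigma^{1/2}a\le\sigma\le\delta^{1/2}$. Suppose that $n\ge2$, so that $a/b\sim\sigma^{-1/2}$ by \eqref{size}. Let $\ell$ be the linearization of $\psi$ at the center $z$ of $Q$, and set
$$\phi(x)=(cb)^{-2}(\psi-\ell)\big(z+(cax_1,cbx_2)\big),\qquad x\in[-1,1]^2.$$
By \eqref{d1}, \eqref{d2} and Lemma \ref{rect}(b), the second derivatives
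$$\phi_{11}=(a/b)^2\psi_{11},\qquad\phi_{12}=(a/b)\psi_{12},\qquad\phi_{22}=\psi_{22}$$
are $O(1)$. So are the third derivatives, since
$$|\phi_{111}|\lesssim at/\sigma=1,\quad|\phi_{112}|\lesssim a/\sigma^{1/2}\le1,\quad|\phi_{122}|\lesssim a,\quad|\phi_{222}|\lesssim b.$$
Moreover $\det\nabla^2\phi=(a/b)^2J$ has size $\sim1$ and has the sign of the level. The corresponding affine map of $\R^3$ carries the $\omega$ to the $n^2$ squares of Theorem \ref{BD}, and the $\Theta_\omega$ to vertical $7c^{-2}n^{-2}$-neighborhoods of the graph of $\phi$ over their doubles. Affine changes of frequency do not affect \eqref{one}, and $n\lesssim\delta^{-1/2}$. So \eqref{one} follows from Theorem \ref{BD}.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to turn the rectangles into caps, to interpolate, and to sum. Cover $\M$ by $O(1)$ balls $B(o,\varrho/4)$ coming from charts. Choose smooth functions $\zeta$, supported in the balls $B(o,\varrho/2)$, that sum to $1$ on a neighborhood of $\M$. We first assume that $\delta\le\delta_0$, with $\delta_0$ small, and we carry out the construction of Section \ref{level} for every chart and level.

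\subsection{The caps}
Given $\omega$, let $\Pi$ be the graph of $\ell_\omega$, which is tangent to $\M$ over the center of $\omega$. Every parallelogram lies in a rectangle that lies in its concentric triple: take the smallest one with a side parallel to the longer side of the parallelogram. So there is a rectangle $R\subset\Pi$ that contains the part of $\Pi$ over $4\omega$ and lies over $12\omega$. By \eqref{len} and $c\le1/100$, its diameter is at most $\delta^{1/4}$ and its width is at most $\delta^{1/2}$.

Orthogonal projection onto $\Pi$ is injective on the graph of $\psi$ over $20\omega$, because $\nabla\psi$ is small. By Lemma \ref{rect}(c) it moves each point of this graph by at most $\delta$. By \eqref{len}, both sides of $\omega$ exceed $2\delta$ when $\delta_0$ is small. Hence the image contains $R$, by Brouwer's theorem. Let $\tau_\omega$ be the preimage of $R$. It is a flat rectangular cap that lies over $20\omega$ and contains the graph over $3\omega$.

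Let $\Pc_k^-$ consist of the caps $\tau_\omega$ from the negative levels with $\sigma=2^{-k}$, in all charts, and let $\Pc^+$ consist of the remaining caps. They cover $\M$, since the $\omega$ cover each set $E$. Property (ii) follows from Lemma \ref{rect}(b) and $|J|/2\le|K|\le|J|$. Lemma \ref{rect}(b) also shows that a point lies in caps from only $O(1)$ levels, so the overlap is bounded by Lemma \ref{rect}(a). This proves (i).

\subsection{Interpolation}
Fix a chart and a level. For $\omega\in\Omega$ define
$$m_\omega(\xi,\xi_3)=\beta(J(\xi))\,\chi_B(\xi)\,\chi_\omega(\xi)\,\chi\Big(\frac{\xi_3-\ell_\omega(\xi)}{12\delta}\Big).$$
By Lemma \ref{rect}(c), $m_\omega$ is supported in $\Theta_\omega$. Rescale $\omega$ to the unit square and take $(\xi_3-\ell_\omega)/\delta$ as the third variable. The first derivatives of $J/\sigma$ then become $O((ta+b)/\sigma)=O(1)$, by \eqref{d1}. Its second derivatives and the first two derivatives of $\chi_B$ become $O(1)$, because $\omega$ has diameter $O(\sigma^{1/2})$. So $\|\check m_\omega\|_1\lesssim1$ by Section \ref{cut}.

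We claim that for $2\le p\le4$ and arbitrary $g_\omega\in L^p$,
\begin{equation}\label{Lp}
\Big\|\sum_{\omega\in\Omega}\check m_\omega*g_\omega\Big\|_p\lesssim_\epsilon\delta^{-\epsilon}|\Omega|^{\frac12-\frac1r}\Big(\sum_{\omega\in\Omega}\|g_\omega\|_p^r\Big)^{1/r},
\end{equation}
where $r=p$ if the level is negative and $r=2$ otherwise. For $p=2$ this follows from Plancherel's theorem and bounded overlap. For $p=4$ it follows from Proposition \ref{L4} and $\|\check m_\omega\|_1\lesssim1$. Complex interpolation of the spaces $\ell^r(L^p)$ gives the remaining cases.

\subsection{Summation}
Fix a chart, and let $(\xi,\xi_3)=y+s\N(y)$ lie in the support of its cutoff $\zeta$, with $y\in\M$ and $|s|\le\delta$. Then $\xi\in\frac12\D$, the point $y$ is on the graph of $\psi$, and $|\xi_3-\psi(\xi)|\le2\delta$. Suppose that $\xi\in2\omega$. Then the last factor of $m_\omega$ equals $1$. Also $y$ lies over $3\omega$, so $(\xi,\xi_3)\in\Nc_\delta(\tau_\omega)$.

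If $\xi\in E$, our construction keeps every pair $B,\omega$ with $\chi_B(\xi)\chi_\omega(\xi)\ne0$. So at our point the $m_\omega$ of one level sum to $\beta(J(\xi))$, and those of all levels sum to $1$. For $f$ Fourier supported in $\Nc_\delta(\M)$, we conclude that
$$f=\sum_{\text{charts}}\ \sum_{\text{levels}}\ \sum_{\omega\in\Omega}\check m_\omega*\big(\check\zeta*P_{\Nc_\delta(\tau_\omega)}f\big).$$
Apply the triangle inequality to the two outer sums and \eqref{Lp} to the inner one, and use $\|\check\zeta\|_1\lesssim1$. For a negative level with $\sigma=2^{-k}$ we have $|\Omega|\le|\Pc_k^-|$. The other $O(\log(2/\delta))$ terms are combined by the Cauchy--Schwarz inequality. This proves (iii) for $\delta\le\delta_0$.

If $\delta>\delta_0$, cover $\M$ by the interiors of $O(1)$ square caps whose side is a small multiple of $\delta_0^{1/2}$. They satisfy (i), and they can be sorted as in (ii) because $K$ oscillates by at most $\delta^{1/2}/2$ on each. Extend a subordinate partition of unity along the normals, and cut it off smoothly outside $\Nc_\delta(\M)$. Then (iii) follows from Section \ref{cut} and the triangle inequality. \qed

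\begin{re}
By \eqref{size}, $a/n\sim\min(a,(\delta/\sigma)^{1/2})$. So for $\sigma=2^{-k}\ge\delta^{1/3}$ the caps have dimensions $\sim2^{k/2}\delta^{1/2}\times\delta^{1/2}$, as in \cite{K}. Apart from a logarithm in the sum over levels, the only loss in $\delta$ comes from the single use of Theorem \ref{BD}.
\end{re}

\section{Appendix}

\subsection{Curved lines of curvature}
The following fact is contained in the appendix of \cite{K}. We give a direct proof.

\begin{lem}\label{lines}
Let $o$ be a nonplanar point of a $C^4$ surface with $K(o)=0$. Suppose that the line of curvature belonging to the vanishing principal curvature has nonzero curvature at $o$. Then $dK(o)\ne0$.
\end{lem}

\begin{proof}
Write the surface as the graph of $\psi$ over its tangent plane at $o$, with $\nabla^2\psi(0)=\operatorname{diag}(0,\lambda)$ and $\lambda\ne0$. The line of curvature has the form $(s,\gamma(s),\psi(s,\gamma(s)))$ with $\gamma(0)=\gamma'(0)=0$. Its third component is $O(s^3)$, so its curvature at $o$ is $|\gamma''(0)|$.

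The shape operator has matrix $\nabla^2\psi+O(|\xi|^2)$. Along the curve, $(1,\gamma')$ is an eigenvector with eigenvalue $O(s)$. The second row of the eigenvector equation therefore reads $\psi_{12}+\psi_{22}\gamma'=O(s^2)$. Differentiating at $s=0$ gives $\psi_{112}(0)=-\lambda\gamma''(0)$. Hence
\[\partial_2K(0)=\lambda\psi_{112}(0)=-\lambda^2\gamma''(0)\ne0.\qedhere\]
\end{proof}

By compactness, \eqref{hyp} therefore holds for the surfaces of \cite[Theorem 2.1]{K}.

\subsection{The dependence on $\kappa$}\label{kappa}
The constants cannot be controlled by the $C^5$ norm alone. Take a smooth closed convex surface that contains a line segment, and approximate it in $C^5$ by surfaces $\M$ with $K>0$. These satisfy Kemp's hypotheses, and all their caps belong to $\Pc^+$. Given $\delta$, the tube $T$ of radius $\delta/2$ around the segment lies in $\Nc_\delta(\M)$ once the approximation is close enough. Let $\hat f$ be a smooth bump adapted to $T$, so that $\|f\|_4\sim|T|^{3/4}$. For caps satisfying (i), we have $|T\cap\Nc_\delta(\tau)|\lesssim\delta^{1/4}|T|$, and the Hausdorff--Young inequality gives
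$$\sum_\tau\|P_{\Nc_\delta(\tau)}f\|_4^2\lesssim\sum_\tau|T\cap\Nc_\delta(\tau)|^{3/2}\lesssim\delta^{1/8}|T|^{3/2}.$$
So (i) and (iii) cannot hold uniformly over this family when $p=4$ and $\epsilon<1/16$.

\end{document}
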